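\documentclass[10pt,aps,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\DB}{\Delta_{\rm BCS}}
\newcommand{\gs}{g_{\rm sep}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\begin{document}

\title{Andreev reflections and the unitarity of an interacting black hole final state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Andreev reflection from a singlet superconductor has been proposed as a realization of the Horowitz-Maldacena final state of a black hole. The singlet is maximally entangled, and Gottesman and Preskill showed that interactions behind the horizon destroy this property, and with it the unitarity of the final state projection. We prove that the superconducting model survives such interactions. We give the fermions any number $D$ of internal states and an arbitrary pairing interaction. If the interaction is attractive on unentangled pairs, then every locally stable condensate has a gap at least as large as a scalar BCS gap that does not depend on $D$. The interaction may be repulsive in entangled channels, and the bound is optimal. A generic interaction in large dimension need only be attractive on average, and $R$ repulsive channels of any strength can spoil at most $\sqrt{2R}$ internal states. We then show, from the Schr\"odinger equation of the interacting system in the thermodynamic limit, that any many-particle message below the gap is reflected with unit fidelity, through an arbitrary quadratic interface and without postselection. The final state projection appears as the first order term of this process. At an ideal interface the sum of all orders is its unitary polar factor.
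\end{abstract}

\maketitle

\section{Introduction}

In this paper we ask whether a superconducting model of a black hole still returns quantum information when its interior is interacting. Following a suggestion of Jacobson~\cite{jacobson}, Manikandan and Jordan~\cite{mj17} identified the horizon with a metal-superconductor interface and Hawking radiation with Andreev reflection. An incident electron forms a singlet Cooper pair, and its spin is teleported to the outgoing hole. The condensate thus plays the part of the Horowitz-Maldacena final state~\cite{hm}, and acts as an information mirror in the sense of Hayden and Preskill~\cite{hp}.

We begin by recalling the difficulty with final states. Let the matter, the infalling Hawking quantum and the outgoing quantum each have $D$ states, with the last two maximally entangled. Projecting the first two onto $\sum_{ab}F_{ab}|a\rangle|b\rangle$ maps the matter to the radiation by a matrix proportional to $F^\dagger$. After the best unitary correction, the entanglement fidelity of this map is
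\begin{equation}\label{fid}
f_{\rm proj}=\frac{\big(\tr\sqrt{F^\dagger F}\big)^2}{D\,\tr F^\dagger F}.
\end{equation}
It equals one only if $F$ is maximally entangled. Gottesman and Preskill~\cite{gp} pointed out that an interaction $U$ between the matter and the infalling quantum changes $F$ into an arbitrary state. A controlled-sum gate even makes it a product state, and then all information is lost. Unitarity seems to require a final state tuned to cancel the interaction.

For a random $F$, Lloyd found the limiting fidelity $(8/3\pi)^2\approx0.72$~\cite{lloyd}. Lloyd and Preskill obtained approximate unitarity when the matter occupies a small subspace~\cite{lp}, and Refs.~\cite{ly,lw} stress the loss that remains for generic final states. Manikandan and Jordan later replaced the projection by an effective interface Hamiltonian in order to avoid the objection~\cite{mj20}. The pair operator in that Hamiltonian is again a fixed singlet. For two spin states and $s$ wave pairing the Pauli principle allows nothing else, so the situation considered by Gottesman and Preskill cannot arise there.

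Here we allow any $D$ and any pairing interaction, and let the interior choose its own pair state. Two facts combine. Andreev reflection needs only a pair state of full Schmidt rank, not a maximally entangled one. Energetic stability then forces full rank, with a bound that is uniform in $D$. No tuning is needed.

Several ingredients have precedents. The subgap Andreev amplitudes of non-unitary triplet states were computed in Ref.~\cite{hs}, and we sum the tunneling Hamiltonian as in Ref.~\cite{cuevas}. Postselection can be traded for active decoding~\cite{yk}, and polar factors can be implemented by quantum algorithms~\cite{polar}. The preference of BCS theory for a uniform gap goes back to Balian and Werthamer~\cite{bw}. For many flavors with $SU(N)$ symmetric attraction, the pairing patterns and the unpaired flavor at odd $N$ are known~\cite{hh,crd}. Our gap bounds assume no symmetry or positivity of the interaction and hold at every local minimum. To our knowledge they are new, as is the resulting unitarity theorem.

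Section~\ref{sec:andreev} defines the model and solves an ideal interface. Section~\ref{sec:final} bounds the gap of the final state, and Section~\ref{sec:mirror} proves the mirror property for the interacting system. Technical steps are given in the appendices. We set $\hbar=1$.

\section{Andreev reflection for an arbitrary pair state}\label{sec:andreev}

The interior has levels $k=1,\dots,\Omega$. Each level holds fermions $c_{ka}$ and their partners $d_{ka}$, with flavors $a=1,\dots,D$. These correspond to the infalling matter and the infalling Hawking quanta. The Hamiltonian is of reduced BCS form~\cite{bcs},
\begin{equation}\label{HS}
H_S=H_{\rm kin}-\Omega\sum_{\mu\nu}V_{\mu\nu}B_\mu^\dagger B_\nu,\qquad
H_{\rm kin}=\sum_{k,a}\xi(k/\Omega)\big(c_{ka}^\dagger c_{ka}+d_{ka}^\dagger d_{ka}\big),\qquad
B_{ab}=\frac1\Omega\sum_k d_{kb}c_{ka},
\end{equation}
where $\mu,\nu$ stand for pairs $(a,b)$. The dispersion $\xi(s)$, $0\le s\le1$, is any strictly increasing Lipschitz function that changes sign.

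A pair state is a $D\times D$ matrix, with inner product $\langle X,Y\rangle=\tr X^\dagger Y$. Unentangled pairs are the matrices of rank one. The interaction $V$ is an \emph{arbitrary} Hermitian operator on this $D^2$-dimensional space, and its positive eigenvalues are attractive. A Gottesman-Preskill unitary acts by $V\to U^\dagger VU$. Ref.~\cite{mj17} corresponds to $D=2$, with $V$ proportional to the projector on the singlet.

A condensate with $\langle B\rangle=\alpha$ has the pair potential $\Delta=V\alpha$ and the quadratic Hamiltonian
\begin{equation}\label{HD}
H_\Delta=H_{\rm kin}-\sum_{k,a,b}\big(\Delta_{ab}c_{ka}^\dagger d_{kb}^\dagger+{\rm H.c.}\big).
\end{equation}
In terms of the singular value decomposition $\Delta=\sum_j\Delta_j u_jv_j^\dagger$, the quasiparticle energies are $\sqrt{\xi^2+\Delta_j^2}$. We call the $\Delta_j$ the gaps, and write $\Delta_{\min}$ for the smallest.

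\subsection{The projection as the first order of Andreev reflection}

An ideal contact shows the mechanism. Take a flat band, $\xi=w(2s-1)$. Couple each of the orbitals $\Omega^{-1/2}\sum_kc_{ka}$ and $\Omega^{-1/2}\sum_kd_{ka}$, with amplitude $t$, to its own broad-band lead channel with unit density of states. In the Nambu basis $(c,d^\dagger)$ the coupling is $t\tau_z$, and the interior Hamiltonian is $\xi\tau_z-\hat\Delta$, where $\hat\Delta=\left(\begin{smallmatrix}0&\Delta\\ \Delta^\dagger&0\end{smallmatrix}\right)$. For $\Omega\to\infty$ the leads see the Green function
\begin{equation}
G(E)=\int_0^1ds\,\tau_z(E-\xi\tau_z+\hat\Delta)^{-1}\tau_z
=-(E+\hat\Delta)\,\frac{\arctan(w/\kappa)}{w\kappa},\qquad \kappa=\sqrt{\hat\Delta^2-E^2},
\end{equation}
continued above the gaps by $E\to E+i0$. Each excursion into a lead contributes $-i\pi t^2$, so the tunneling series sums to
\[
S=1-2\pi it^2G\,(1+i\pi t^2G)^{-1}.
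\]
In the Andreev limit $|E|,\Delta_j\ll w$, at the transparent value $\pi^2t^2=2w$, this becomes
\begin{equation}
S(E)=\frac{\kappa+i(E+\hat\Delta)}{\kappa-i(E+\hat\Delta)}=-\frac{\hat\Delta}{E+i\kappa}.
\end{equation}
The block that converts electrons to holes is therefore
\begin{equation}\label{r}
r(E)=-\Delta^\dagger\Big(E+i\sqrt{\Delta\Delta^\dagger-E^2}\Big)^{-1}.
\end{equation}
To first order in the pair potential, $r=-\Delta^\dagger/2E$. This is the Horowitz-Maldacena map for the final state $F\propto\Delta$, and it suffers the loss~\eqref{fid}. Below the gap the expansion in $\Delta$ fails, and Eq.~\eqref{r} gives instead
\begin{equation}\label{polar}
r(E)=i\sum_je^{i\arcsin(E/\Delta_j)}\,v_ju_j^\dagger,\qquad |E|<\Delta_{\min}.
\end{equation}
This matrix is unitary. At $E=0$ it is $i\Delta^\dagger(\Delta\Delta^\dagger)^{-1/2}$, the polar factor of the projection map. Unequal Schmidt coefficients survive only as unequal time delays $(\Delta_j^2-E^2)^{-1/2}$.

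For a packet confined to $|E|\le\sigma<\Delta_{\min}$, every phase factor in Eq.~\eqref{polar} has real part at least $\sqrt{1-\sigma^2/\Delta_{\min}^2}$. The flavor state, together with any memory entangled with it, is thus transferred by the fixed unitary $r(0)$ with fidelity
\begin{equation}\label{packet}
f\ge1-\sigma^2/\Delta_{\min}^2 ,
\end{equation}
even if the delays are not corrected.

The objection of Gottesman and Preskill now takes a new form. An interaction might drive $\Delta_{\min}$ to zero, or make it shrink with $D$. We show next when this is impossible.

\section{The final quantum state of the interior}\label{sec:final}

Define
\begin{equation}
L(x)=\int_0^1\frac{ds}{2\sqrt{\xi(s)^2+x^2}}.
\end{equation}
This function decreases strictly from $\infty$ to $0$ for $x>0$. The scalar BCS gap $\DB(g)$ is the solution of $gL(x)=1$ for $g>0$, and is zero for $g\le0$. It is continuous, and strictly increasing for $g\ge0$. For the flat band, $\DB(g)=w/\sinh(2w/g)$.

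The BCS energy per level of a condensate with pair amplitude $\alpha$ is
\begin{equation}\label{E}
\cE(\alpha)=\sum_j\varphi(a_j)-\langle\alpha,V\alpha\rangle ,
\end{equation}
where $a_j\in[0,\tfrac12]$ are the singular values of $\alpha$ and $\varphi$ is the kinetic cost of pairing. By a \emph{stable condensate} we mean any local minimum of $\cE$. A global minimum exists by compactness, but the interior need not find it.

Appendix~\ref{app:bcs} derives Eq.~\eqref{E} and two standard facts. First, $\varphi(a)=o(a^2)$ as $a\to0$, which is the Cooper instability. Second, a stable condensate has all $a_j<\tfrac12$ and obeys the gap equation
\begin{equation}\label{gapeq}
\Delta=V\alpha=\sum_j\Delta_ju_jv_j^\dagger,\qquad \alpha=\sum_ja_ju_jv_j^\dagger,\qquad a_j=\Delta_jL(\Delta_j),
\end{equation}
with $a_j=0$ when $\Delta_j=0$. Put $g_j=\Delta_j/a_j$ if $a_j>0$, and $g_j=0$ otherwise. Then
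\begin{equation}\label{gj}
\Delta_j=\DB(g_j).
\end{equation}

\subsection{A stability inequality}

\noindent\textbf{Lemma.} \emph{Take a stable condensate and any singular value decomposition of its $\Delta$. For every $X=\sum_{ij}X_{ij}u_iv_j^\dagger$ with $X_{ij}=X_{ji}^*$,}
\begin{equation}\label{stab}
\langle X,VX\rangle\le\sum_{ij}\max(g_i,g_j)\,|X_{ij}|^2 .
\end{equation}

To prove this we use a deformation that costs no kinetic energy at second order. Work in the singular bases, where $\alpha$ and $\Delta$ are diagonal and $X$ is Hermitian. Let $X_0$ be the block of $X$ on which $a_i=a_j=0$. Set $Y_{ij}=X_{ij}/(a_i+a_j)$ outside that block and $Y_{ij}=0$ inside it. Consider
\begin{equation}
\alpha(\theta)=e^{i\theta Y}(\alpha+i\theta X_0)e^{i\theta Y}=\alpha+i\theta X+\theta^2Z+O(\theta^3),
\end{equation}
where
\[
Z=-\tfrac12(Y^2\alpha+\alpha Y^2)-Y\alpha Y-YX_0-X_0Y .
\]
The nonzero singular values of $\alpha$ are unchanged, and the others are $O(\theta)$. The first term of $\cE$ therefore changes by $o(\theta^2)$.

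In the interaction energy, the term linear in $\theta$ vanishes because $\tr X\Delta$ is real. Since $X_0\Delta=\Delta X_0=0$, we also have
\[
2\tr Z\Delta=-\sum_{ij}|Y_{ij}|^2(a_i+a_j)(\Delta_i+\Delta_j).
\]
Hence
\begin{equation}
\cE(\alpha(\theta))-\cE(\alpha)=\theta^2\bigg[\sum_{a_i+a_j>0}\frac{\Delta_i+\Delta_j}{a_i+a_j}|X_{ij}|^2-\langle X,VX\rangle\bigg]+o(\theta^2).
\end{equation}
At a local minimum the bracket is nonnegative. Each ratio in it is a weighted mean of $g_i$ and $g_j$, which proves the Lemma.

\subsection{Attraction between unentangled pairs protects the gap}

The weakest attraction felt by an unentangled pair is
\begin{equation}
\gs(V)=\min_{\|u\|=\|v\|=1}\langle uv^\dagger,V\,uv^\dagger\rangle .
\end{equation}
The condition $\gs>0$ is weaker than $V>0$. Like an entanglement witness, such a $V$ may have negative eigenvalues on entangled states.

\medskip
\noindent\textbf{Theorem 1.} \emph{For every $D$, every Hermitian $V$ and every stable condensate:}
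\begin{enumerate}
\item[(a)] $\Delta_{\min}\ge\DB(\gs)$.
\item[(b)] \emph{If $g>0$ and $V$ has $R$ eigenvalues below $g$, then at most $\sqrt{2R}$ of the $D$ gaps lie below $\DB(g)$.}
\item[(c)] \emph{Suppose that $V$ annihilates all symmetric matrices, as for $s$ wave pairing of identical fermions. Suppose that its expectation value is at least $g>0$ in every Slater state $(xy^T-yx^T)/\sqrt2$ with $x,y$ orthonormal. For even $D$, all gaps are at least $\DB(g)$. For odd $D$, exactly one gap vanishes and the others are at least $\DB(g)$.}
\end{enumerate}

For (a), take $X=u_jv_j^\dagger$ in the Lemma. This gives $\gs\le g_j$ for each $j$, and Eq.~\eqref{gj} gives the claim.

For (b), suppose that $m$ indices have $g_j<g$. The Hermitian $X$ supported on these indices form a real vector space of dimension $m^2$. By the Lemma, $\langle X,VX\rangle<g\langle X,X\rangle$ for every nonzero $X$ in this space. Such an $X$ cannot be orthogonal to the spectral subspace $V<g$. The projection onto that subspace, which has real dimension $2R$, is therefore injective on the space, and $m^2\le2R$. The same kind of count underlies the Barvinok-Pataki bound in semidefinite programming~\cite{pataki}.

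For (c), the matrix $\Delta=V\alpha$ is antisymmetric. It has the normal form
\[
\Delta=\sum_{l=1}^{\lfloor D/2\rfloor}\delta_l\,(x_ly_l^T-y_lx_l^T),
\]
with $\delta_l\ge0$ and orthonormal vectors $x_l,y_l$~\cite{youla}. This is a singular value decomposition in which each $\delta_l$ occurs twice, with one additional zero when $D$ is odd. Taking $X=x_ly_l^T-y_lx_l^T$ in the Lemma gives $\delta_l\ge\DB(g)$. This completes the proof.

Part (a) is an equality for $V=g\,\mathbb{I}$. It is also optimal in a much stronger sense, which we prove in Appendix~\ref{app:opt}.

\medskip
\noindent\textbf{Theorem 2.} \emph{Let $D\ge2$. For every $V$ and every real $g>\gs(V)$ there is a more attractive interaction $V'\ge V$ such that every global minimum for $V'$ has a gap equal to $\DB(g)$.}
\medskip

Since $\gs(V')\ge\gs(V)$, the two theorems give the exact formula
\begin{equation}\label{exact}
\inf_{V'\ge V}\Delta_{\min}(V')=\DB\big(\gs(V)\big),
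\end{equation}
where the infimum also runs over the stable condensates. Attraction on unentangled pairs is thus necessary and sufficient for a gap that stays bounded away from zero under every added attraction. If $\gs<0$, the choice $g=0$ shows that added attraction can close a gap completely.

\subsection{The interactions of Gottesman and Preskill, and of Lloyd}

Suppose first that $V\ge g\,\mathbb{I}$ with $g>0$, so that the interior has a universal attraction in addition to any other attractive couplings. This inequality is unchanged by $V\to U^\dagger VU$. Hence $\Delta_{\min}\ge\DB(g)$ for \emph{every} interior unitary $U$ and every $D$. The bound in Theorem 1(b) is also independent of $U$.

The worst case of Ref.~\cite{gp} can be solved explicitly. Let $V$ be $g\,\mathbb{I}$ plus an attraction $g'$ in one maximally entangled state, and let $U$ turn that state into a product state. In suitable bases, $\langle\alpha,V\alpha\rangle=g\sum_ja_j^2+g'|\alpha_{11}|^2$. Since $|\alpha_{11}|\le\max_ja_j$, the energy is minimized by a diagonal $\alpha$, and the gaps are
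\[
\DB(g+g'),\ \DB(g),\ \dots,\ \DB(g).
\]
As the ratio of the first gap to the others grows, the projection fidelity~\eqref{fid} falls to $1/D$. Andreev reflection remains exactly unitary for $|E|<\DB(g)$.

For a generic interaction much less is required. Let $V=U^\dagger V_0U$, where $U$ is Haar random and $V_0$ is any Hermitian operator, with mean eigenvalue $\bar g=\tr V_0/D^2$. Appendix~\ref{app:random} shows that $\gs\ge\bar g-C\|V_0\|/\sqrt D$ with probability at least $1-2e^{-D}$, for a universal constant $C$. With that probability, all stable condensates obey
\begin{equation}\label{generic}
\Delta_{\min}\ge\DB\big(\bar g-C\|V_0\|/\sqrt D\big).
\end{equation}
A chaotic interior with bounded couplings and large $D$ need only be attractive on average.

Lloyd's model corresponds to an attraction in a single random state $F$. There $\gs=0$, so we get no bound that is uniform in $D$. The Lemma still excludes $\alpha=0$, by taking $X=F$ in its own singular bases. Thus $\Delta$ is a nonzero multiple of $F$, and $\Delta_{\min}>0$ with probability one. Below this gap the fidelity $(8/3\pi)^2$ is again replaced by one.

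\section{The interacting superconductor as an information mirror}\label{sec:mirror}

Section~\ref{sec:andreev} used an ideal contact, a single particle and the mean field Hamiltonian. We now remove all three restrictions. The total Hamiltonian is
\begin{equation}
H=H_S+H_M+H_C ,
\end{equation}
where $H_S$ is the four-fermion Hamiltonian~\eqref{HS}. The metal has finitely many channels with linear dispersion, $H_M=\sum_n\int dE\,E\,e_n^\dagger(E)e_n(E)$, normal ordered with respect to the Fermi sea. The channels may belong to different leads.

The interface $H_C$ is any Hermitian quadratic form in finitely many modes. Each mode is a lead wave packet, an additional interface orbital, or an interior orbital $\Omega^{-1/2}\sum_k\chi(k/\Omega)c_{ka}$ or $\Omega^{-1/2}\sum_k\chi(k/\Omega)d_{ka}$ with $\chi$ Lipschitz. This allows barriers, disorder, spin-orbit and magnetic scattering, and pairing at the interface.

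Fix a stable condensate with $\Delta_{\min}>0$, and let $\cN$ be the number of Bogoliubov quasiparticles of $H_\Delta$. Let $\Psi(f)$ be the fermion field that creates the Nambu wave function $f$, so that $\|\Psi(f)\|\le\sqrt2\|f\|$. Let $h$ be the Bogoliubov-de Gennes operator of $H_\Delta+H_M+H_C$ in the limit $\Omega\to\infty$, and let $h_0$ be the same operator without $H_C$.

The difference $h-h_0$ has finite rank. The Kato-Rosenblum theorem~\cite{rs} states that, for a trace class difference, the wave operators $W_\pm=\text{s-}\!\lim_{t\to\pm\infty}e^{iht}e^{-ih_0t}$ exist on the absolutely continuous subspace of $h_0$ and have the same range. So $S=W_+^\dagger W_-$ is unitary on this subspace and commutes with $h_0$. In the window $|E|<\Delta_{\min}$ the interior has no spectrum, and the interface orbitals contribute only point spectrum. Thus $S$ restricts to a unitary operator on the lead states in the window.

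Choose lead packets $f_1,\dots,f_n$ in the window. Define incoming modes that are a time $\tau$ away from reaching the interface, and outgoing modes that left it a time $\tau$ ago:
\begin{equation}
\Psi_i^{\rm in}=\Psi(e^{ih_0\tau}f_i),\qquad\Psi_i^{\rm out}=\Psi(e^{-ih_0\tau}Sf_i).
\end{equation}
Let $P_{\rm in}$ be any polynomial in the $\Psi_i^{\rm in}$ and their adjoints. Its coefficients may be operators on an external memory. Let $P_{\rm out}$ be the same polynomial in the outgoing modes.

\medskip
\noindent\textbf{Theorem 3.} \emph{For every normalized state $|\psi\rangle$ of the whole system and the memory,}
\begin{equation}\label{main}
\big\|e^{-2iH\tau}P_{\rm in}|\psi\rangle-P_{\rm out}\,e^{-2iH\tau}|\psi\rangle\big\|\le\varepsilon(\tau)+Ce^{C\tau}\sqrt{\frac{\langle\psi|\cN|\psi\rangle+1}{\Omega}} .
\end{equation}
\emph{Here $\varepsilon(\tau)\to0$ as $\tau\to\infty$, and neither $\varepsilon$ nor $C$ depends on $\Omega$ or $\psi$. By Theorem 1(a), the window contains $|E|<\DB(\gs)$ whenever $\gs>0$.}
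\medskip

For the proof, Appendix~\ref{app:dyn} shows that the interacting evolution moves a lead field according to the Bogoliubov-de Gennes equation. For $t\ge0$ and any vector $\psi'$,
\begin{equation}\label{one}
\big\|\big[e^{-iHt}\Psi(f)-\Psi(e^{-ih_\Omega t}f)e^{-iHt}\big]\psi'\big\|\le Ce^{Ct}\,\Omega^{-1/2}\,\|f\|\,\big\|(\cN+1)^{1/2}\psi'\big\| .
\end{equation}
Here $h_\Omega$ is the operator at finite $\Omega$, and $\|h_\Omega-h\|\le C/\Omega$. Since $W_-f=W_+Sf$, both $e^{-ih\tau}e^{ih_0\tau}f$ and $e^{ih\tau}e^{-ih_0\tau}Sf$ converge to $W_-f$. Therefore
\begin{equation}\label{wave}
\big\|e^{-2ih\tau}e^{ih_0\tau}f-e^{-ih_0\tau}Sf\big\|\longrightarrow0 .
\end{equation}
Now move $e^{-2iH\tau}$ through each monomial of $P_{\rm in}$, one field at a time. The remaining fields are bounded and commute with $\cN$, because they belong to the leads. Each step therefore produces one error of the type~\eqref{one}, one of the type~\eqref{wave}, and one of order $\tau/\Omega$. There are finitely many steps, and this proves Eq.~\eqref{main}.

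To interpret the theorem, take states with $\langle\cN\rangle=o(\Omega)$, such as the BCS state with an arbitrary exterior. Let $\Omega\to\infty$ and then $\tau\to\infty$, so that the right side of Eq.~\eqref{main} vanishes. There are three consequences.

First, every expectation value of $P_{\rm out}$ at time $2\tau$ equals that of $P_{\rm in}$ at time zero. The joint state of the message and the memory is reproduced in the outgoing modes. This is the entanglement swapping of the Hayden-Preskill mirror, now for any fixed number of particles.

Second, let $P_{\rm in}$ be a unitary that writes a message. The final state is then $P_{\rm out}$ applied to the state that would have resulted without the message. Every parity-even observable of the superconductor commutes with $P_{\rm out}$, so its expectation value does not depend on the message. This independence is what Horowitz and Maldacena impose as a boundary condition. Here it follows from ordinary time evolution, and no outcome is discarded.

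Third, with two leads the message may leave partly through the other one, by transmission or by crossed Andreev reflection. This is the wormhole process of Ref.~\cite{mj17}. The theorem shows that the two exteriors together always hold the complete message.

\section{Conclusions}

The deterministic teleportation found in Ref.~\cite{mj17} for one spin and a singlet condensate extends to any number of flavors, to many-particle messages and to imperfect interfaces. It holds for every pairing interaction that is attractive on unentangled pairs. The guaranteed window is given exactly by Eq.~\eqref{exact} and does not depend on $D$. Within this model the objection of Gottesman and Preskill is removed. Interactions do spoil the maximal entanglement of the final state, but that affects only the first order amplitude. The full amplitude requires only a gap, and stability provides one.

These results concern the superconducting model. They do not show that a black hole is a condensate, and they do not make the projection rule itself unitary. We have assumed zero temperature, a dispersion common to all flavors, a pairing interaction of the reduced form~\eqref{HS}, and a quadratic interface. The error terms in Theorem 3 may depend on $D$, although the window and the ideal-contact bound~\eqref{packet} can be taken independent of it. Extending the theorems to local interactions, where collective modes can carry energy into the condensate, remains open.

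\appendix

\section{The BCS energy and the gap equation}\label{app:bcs}

We work at $\Omega\to\infty$ and measure energies per level from the Fermi sea. For any trial matrix $\Delta$ with singular values $x_j$, the Hamiltonian~\eqref{HD} splits into pairs of modes. Its ground state energy is $-\sum_jp(x_j)$, where
\begin{equation}
p(x)=\int_0^1ds\,\Big(\sqrt{\xi^2+x^2}-|\xi|\Big).
\end{equation}
So any state with kinetic energy $K$ and pair amplitude $\alpha$ obeys
\[
K\ge2\,{\rm Re}\langle\Delta,\alpha\rangle-\sum_jp(x_j).
\]
Give $\Delta$ the singular vectors of $\alpha$ and optimize over the $x_j$. This yields
\begin{equation}
K\ge\sum_j\varphi(a_j),\qquad\varphi(a)=\sup_{x\ge0}\,[2ax-p(x)].
\end{equation}
Equality holds in the ground state of the optimal $H_\Delta$. That state is a product over $k$, so its interaction energy is $-\langle\alpha,V\alpha\rangle$. This gives Eq.~\eqref{E}.

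The derivative $p'(x)=2xL(x)$ increases strictly from $0$ to $1$. Hence $\varphi$ is continuous on $[0,\tfrac12]$, with $\varphi(\tfrac12)=\int|\xi|\,ds$, and is infinite for $a>\tfrac12$. For $0<a<\tfrac12$, let $x$ solve $a=xL(x)$. Then
\begin{equation}
\varphi'(a)=2x,\qquad0<\varphi(a)\le2ax=2a^2/L(x).
\end{equation}
The Lipschitz zero of $\xi$ makes $L(x)\to\infty$ as $x\to0$, so $\varphi(a)=o(a^2)$. Also $\varphi'\to\infty$ as $a\to\tfrac12$, so no local minimum has $a_j=\tfrac12$.

The function $\varphi(|a|)$ is continuously differentiable on $(-\tfrac12,\tfrac12)$. We have $\sum_j\varphi(a_j)=\tfrac12\tr\varphi(|\hat\alpha|)$, with $\hat\alpha$ defined like $\hat\Delta$. This trace function has the differential $2\,{\rm Re}\langle\sum_jx_ju_jv_j^\dagger,d\alpha\rangle$, where $a_j=x_jL(x_j)$. Stationarity of $\cE$ is then Eq.~\eqref{gapeq}. The map $x_j\mapsto a_j$ is one-to-one and fixes zero, so any singular vectors of $\Delta$ also serve for $\alpha$.

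\section{Optimality of the gap bound}\label{app:opt}

We prove Theorem 2. Choose bases in which $\gs(V)$ is attained at the matrix unit in position $(1,1)$. Define $V'$ by
\begin{equation}
\alpha=\begin{pmatrix}\zeta&y^\dagger\\ z&A\end{pmatrix},\qquad
V'\alpha=\begin{pmatrix}g\zeta&G_1y^\dagger\\ G_1z&G_2A\end{pmatrix},
\end{equation}
where $\zeta$ is a number and $A$ has size $D-1$. Fix $G_1>|g|$ with $G_1\ge\|V\|+\|V\|^2/(g-\gs)$. The Schur complement criterion gives $V'\ge V$ for all $G_2\ge G_1$.

Let $\alpha$ be a global minimum for $V'$. Every term of $\cE$ except $-G_2\tr A^\dagger A$ is bounded independently of $G_2$. Comparison with ${\rm diag}(0,\tfrac12,\dots,\tfrac12)$ gives $\tr A^\dagger A\ge(D-1)/4-O(1/G_2)$. Since $\|A\|\le\tfrac12$, all singular values of $A$ exceed $\tfrac14$ once $G_2$ is large.

By Eq.~\eqref{gapeq}, both $\alpha\Delta^\dagger$ and $\Delta^\dagger\alpha$ are Hermitian. Their off-diagonal blocks give
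\begin{equation}
(G_2-G_1)Ay=(g-G_1)\zeta^*z,\qquad(G_2-G_1)A^\dagger z=(g-G_1)\zeta y .
\end{equation}
Using $|\zeta|\le\tfrac12$, we find $\|y\|\le\lambda\|z\|$ and $\|z\|\le\lambda\|y\|$, where $\lambda=2(G_1-g)/(G_2-G_1)$. For large $G_2$ we have $\lambda<1$, and so $y=z=0$.

The energy now separates, and $|\zeta|$ minimizes $\varphi(a)-ga^2$. For $g\le0$ the minimum is at $a=0$. For $g>0$ it is at some $a>0$, because $\varphi(a)=o(a^2)$, and stationarity gives $gL(x)=1$. In both cases the corresponding gap is $\DB(g)$.

\section{Random interactions}\label{app:random}

For fixed unit vectors $u,v$, put $q(u,v)=\langle uv^\dagger,(V-\bar g)\,uv^\dagger\rangle$. The vector $U(uv^\dagger)$ is uniform on the unit sphere of $\mathbb{C}^{D^2}$. As a function of this vector, $q$ has mean zero and Lipschitz constant at most $2\|V_0\|$. L\'evy's concentration inequality~\cite{vershynin} gives
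\begin{equation}
{\rm Prob}\big(|q(u,v)|>\epsilon\big)\le2\exp\big(-cD^2\epsilon^2/\|V_0\|^2\big),
\end{equation}
with a universal $c>0$.

The unit sphere of $\mathbb{C}^D$ has a $\tfrac14$-net with at most $9^{2D}$ points. The largest absolute value of a Hermitian form on the sphere is at most twice its largest absolute value on such a net~\cite{vershynin}. Applying this to $u$ and then to $v$ shows that $\sup|q|$ is at most four times the maximum over $9^{4D}$ pairs. Choose $\epsilon^2=(1+4\ln9)\|V_0\|^2/(cD)$. A union bound gives $\sup|q|\le4\epsilon$ with probability at least $1-2e^{-D}$. Theorem 1(a) then gives Eq.~\eqref{generic}.

\section{Dynamics of the interacting system}\label{app:dyn}

We prove Eq.~\eqref{one} by counting excitations, in the manner of Pickl~\cite{pickl}. Mean field limits of BCS dynamics go back to Thirring and Wehrl~\cite{tw}; see also Ref.~\cite{bru}. The constants $C$ below do not depend on $\Omega$ or on the state.

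Put $b_\mu=B_\mu-\alpha_\mu$. Because $\Delta=V\alpha$, we have the exact decomposition
\begin{equation}
H=H_\Delta+H_M+H_C+H'+{\rm const},\qquad H'=-\Omega\sum_{\mu\nu}V_{\mu\nu}b_\mu^\dagger b_\nu .
\end{equation}
To compare different $\Omega$, identify the $\Omega$ levels with step functions in $L^2[0,1]$. Let $h_\Omega$ be $h$ with $\xi$ and $\chi$ replaced by their step approximations. It preserves the step functions, where it generates the quadratic part of $H$. The Lipschitz conditions give $\|h_\Omega-h\|\le C/\Omega$.

\emph{Size of the fluctuations.} Let $p_k$ project onto the quasiparticle vacuum of level $k$, and let $q_k=1-p_k$. Then $\sum_kq_k\le\cN$. By the gap equation, the vacuum expectation of $B_\mu$ is a Riemann sum for $\alpha_\mu$, with error $O(1/\Omega)$. Hence $b_\mu=\Omega^{-1}\sum_k\beta_k+O(1/\Omega)$, where $\beta_k$ is a bounded even operator on level $k$ with $p_k\beta_kp_k=0$.

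Write $\beta_k=\beta_kq_k+y_k$, with $y_k=q_k\beta_kp_k$. The Cauchy-Schwarz inequality gives
\begin{equation}\label{cs}
\Big\|\sum_k\beta_kq_k\psi\Big\|\le C\sum_k\|q_k\psi\|\le C\sqrt\Omega\,\|\cN^{1/2}\psi\| .
\end{equation}
The same estimate applies to $\sum_ky_k^\dagger=\sum_kp_k\beta_k^\dagger q_k$. Even operators on different levels commute, so
\[
\Big\|\sum_ky_k\psi\Big\|^2=\Big\|\sum_ky_k^\dagger\psi\Big\|^2+\sum_k\langle\psi,[y_k^\dagger,y_k]\psi\rangle .
\]
The last sum is at most $C\Omega\|\psi\|^2$. Altogether,
\begin{equation}\label{b}
\|b_\mu\psi\|\le C\,\Omega^{-1/2}\,\|(\cN+1)^{1/2}\psi\| .
\end{equation}
The operators $b_\mu^\dagger$, $[\cN,b_\mu]$ and $[\cN,b_\mu^\dagger]$ have the same structure and obey the same bound.

\emph{Growth of the number of excitations.} Both $H_\Delta$ and $H_M$ commute with $\cN$. The commutator $[H_C,\cN]$ is a finite sum of products of two bounded fields, so its norm is at most $C$. Equation~\eqref{b} gives $|\langle[H',\cN]\rangle|\le C\langle\cN+1\rangle$. By Gronwall's inequality,
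\begin{equation}\label{gron}
\|(\cN+1)^{1/2}e^{-iHt}\psi\|\le e^{Ct}\,\|(\cN+1)^{1/2}\psi\| .
\end{equation}

\emph{Motion of a field.} The commutator of $\Psi(f)$ with $\Omega b_\mu$ or $\Omega b_\mu^\dagger$ is again a linear field, of norm at most $C\|f\|$. Expand $[H',\Psi(f)]$ and move the remaining $b$ or $b^\dagger$ to the right, which costs $O(\|f\|/\Omega)$. Equation~\eqref{b} then gives
\begin{equation}\label{comm}
\|[H',\Psi(f)]\psi\|\le C\,\Omega^{-1/2}\,\|f\|\,\|(\cN+1)^{1/2}\psi\| .
\end{equation}
Finally, Duhamel's formula reads
\begin{equation}
\Psi(e^{-ih_\Omega t}f)e^{-iHt}-e^{-iHt}\Psi(f)=i\int_0^tdt'\,e^{-iH(t-t')}\big[H',\Psi(e^{-ih_\Omega t'}f)\big]e^{-iHt'} .
\end{equation}
It holds for all $f$, because $H'$ is bounded at finite $\Omega$. Inserting Eqs.~\eqref{gron} and~\eqref{comm} proves Eq.~\eqref{one}.

\end{document}
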